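# Reflection threshold and peak density in slow collisions of chiral solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when two chiral solitons in a Bose-Einstein condensate with current-dependent interaction bounce off each other, and how dense the condensate becomes. For weak coupling $\epsilon$ and any unequal atom numbers, we prove that their separation obeys Newton's law in a repulsive potential, equal to $\epsilon^2/2$ times the mean-square current between them. This gives a sharp, phase-independent critical velocity between total reflection and total transmission, and an exact law for the peak density. For coupling of any strength and nearly equal solitons, we derive the phase-resolved equations of motion and prove that slow enough pairs are reflected at every phase. At strong coupling, the conservation laws bound the peak density for all times.

## I. Introduction

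A density-dependent gauge field gives a one-dimensional Bose gas an interaction proportional to its own current. The bright solitons of this theory are chiral: their width depends on their velocity, and they exist only on one side of a limiting velocity [1,2]. They have been observed in ultracold atoms [3].

Most of what is known about their collisions comes from simulations. Dingwall *et al.* [4] found inelastic scattering of solitons with equal atom numbers and proposed a variational model. Jia, Qiu and Muñoz Mateo [5] treated unequal atom numbers. They reported total reflection at low relative velocity, total transmission at high relative velocity, and a lower peak density than for regular solitons. Their linear-superposition analysis gives the time and length scales of the collision, but not the reflection threshold or the size of the density reduction.

The closest analytical work concerns models without chirality. Besley, Miller and Akhmediev [6] used a formal multiple-scale expansion to obtain Newton's equations for overlapping solitons of the nonlinear Schrödinger (NLS) equation with a small non-Kerr term. They also gave an integral for the velocity at which a quintic term splits a pair. For distant, nearly equal solitons, the reduced equations of Karpman and Solov'ev [7] were extended to general local nonlinearities by Zhu and Yang [8]. Holmer and Lin [9] treated symmetric NLS pairs rigorously.

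Our averaging step follows the idea of Ref. [6], and our potential is an averaged sextic energy, as theirs is. That theory does not apply directly here, because the current term is of first order in the coupling while the net force is of second order. We remove the first order exactly, using the relation of the chiral model to the integrable derivative NLS equation [2,10]. We then evaluate the potential, prove that it is strictly repulsive, and justify the reduced dynamics with error bounds. To our knowledge, no threshold, peak-density law or proof of reflection was available for chiral solitons.

Section II introduces the model. Section III states and proves the three results, and Sec. IV summarizes them. The appendices treat the potential, the scattering data and the modulation equations.

## II. Model

We consider the untrapped Gross-Pitaevskii equation with mean field $g_{\rm 1D}|\psi|^2+\hbar\kappa J$. A boost to the mean soliton velocity $\bar v$ replaces $g_{\rm 1D}$ by $g_{\rm 1D}+\hbar\kappa\bar v<0$. In the average-soliton units of Ref. [5], the equation then reads

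$$i\psi_t=-\tfrac12\psi_{xx}-\rho\psi+\epsilon J\psi,\qquad \rho=|\psi|^2,\quad J={\rm Im}(\bar\psi\psi_x).\tag{1}$$

Here $\epsilon=\kappa\bar N/2$, called $\bar\kappa$ in Ref. [5], and $\bar N$ is the mean atom number per soliton. The conserved quantities are

$$N=\int\rho,\qquad \Pi=\int\Big(J-\frac\epsilon2\rho^2\Big),\qquad E=\frac12\int\big(|\psi_x|^2-\rho^2\big).$$

The equation is locally well posed in $H^1$ and preserves the Schwartz class [11]. Since $N$ and $E$ bound the $H^1$ norm, solutions are global.

### A. Solitons and initial states

The chiral soliton is

$$\sqrt{Nk/2}\;{\rm sech}[k(x-X)]\,e^{i[\theta+v(x-X)]},\qquad k=\tfrac N2(1-\epsilon v)>0,\tag{2}$$

with $\dot X=v$ and $\dot\theta=(k^2+v^2)/2$. As in Ref. [5], the initial state is the sum of two solitons with

$$N_{1,2}=2(1\pm\alpha),\qquad v_{1,2}=\pm V,\qquad \text{centers }\mp d/2,\qquad\theta_1-\theta_2=\Theta.$$

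### B. Gauge transformations

For $u=\psi\exp(ic\int_{-\infty}^x\rho)$, Eq. (1) becomes

$$iu_t=-\tfrac12u_{xx}-\rho u+i(c-\tfrac\epsilon2)\rho u_x+i(c+\tfrac\epsilon2)u^2\bar u_x-(\tfrac{c^2}2+c\epsilon)\rho^2u.$$

For $c=-\epsilon/2$ this is the canonical Hamiltonian equation $iu_t=\delta E/\delta\bar u$. For $c=-3\epsilon/2$ it is

$$u_t=\mathcal K(u)+\epsilon^2F(u),\qquad \mathcal K=\tfrac i2u_{xx}+i\rho u-\epsilon(\rho u)_x,\qquad F=-\tfrac{3i}8\rho^2u.\tag{3}$$

The flow of $\mathcal K$ is integrable [12]. Integrability is therefore broken only at order $\epsilon^2$, by the energy $\epsilon^2W$ with $W=\frac18\int\rho^3$.

## III. Slow soliton collisions

### A. Regular two-soliton states

Let $0<|\alpha|<1$, $\eta_{1,2}=1\pm\alpha$ and $y_j=\eta_j(x-X_j)$. Introduce the unit vectors

$$\mathbf n_j=({\rm sech}\,y_j\cos\vartheta_j,\ {\rm sech}\,y_j\sin\vartheta_j,\ \tanh y_j).$$

For $\epsilon=0$, the two-soliton solutions at rest are

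$$B=(\eta_1^2-\eta_2^2)\,\frac{\eta_1e^{i\vartheta_1}{\rm sech}\,y_1-\eta_2e^{i\vartheta_2}{\rm sech}\,y_2}{|\eta_1\mathbf n_1-\eta_2\mathbf n_2|^2},\qquad\dot\vartheta_j=\frac{\eta_j^2}2.\tag{4}$$

Write $X=X_2-X_1$ and $\vartheta=\vartheta_1-\vartheta_2$, so that $\dot\vartheta=2\alpha$. For large $|X|$, $B$ consists of two solitons at distance $|X|+\ell$, where $\ell=2\ln(1/|\alpha|)/(1-\alpha^2)$. Its density is

$$|B|^2=\partial_x^2\ln(C-\cos\vartheta),\qquad C=\frac{\alpha^2\cosh(y_1+y_2)+\cosh(y_1-y_2)}{1-\alpha^2}.$$

The continuity equation gives $J=2\alpha C_x\sin\vartheta/(C-\cos\vartheta)^2$. Denoting the average over $\vartheta$ by brackets, the mean-square current is

$$w(X)=\Big\langle\int J^2dx\Big\rangle=2\alpha^2\int\frac{C\,C_x^2}{(C^2-1)^{5/2}}\,dx.\tag{5}$$

Appendix A proves that $w$ is even and that

$$\langle W\rangle={\rm const}+\tfrac12w(X),\qquad w'(X)<0\ \text{ for }X>0,\qquad |w|+|w'|+|w''|\le c_1e^{-(1-|\alpha|)|X|}.\tag{6}$$

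The top of the barrier defines $\sigma_c^2=w(0)/[4(1-\alpha^2)]$. One integration by parts gives

$$\sigma_c^2=\frac{\alpha^4(1-\alpha^2)}6\int\frac{\cosh\eta_1x\,\cosh\eta_2x\;dx}{\big[(\alpha^2\cosh^2x+\sinh^2\alpha x)(\alpha^2\sinh^2x+\cosh^2\alpha x)\big]^{3/2}}.\tag{7}$$

Finally, let $\mathcal P(X_*)$ be the supremum of $|B|^2$ over $x$, $\vartheta$ and $|X|\ge X_*$. Equation (4) gives

$$|B|\le\frac{|\eta_1^2-\eta_2^2|}{|\eta_1\mathbf n_1-\eta_2\mathbf n_2|}\le2.$$

Equality requires $\mathbf n_1=\mathbf n_2$ on the equator, hence $X=0$. Thus $\mathcal P(0)=4$, $\mathcal P(X_*)<4$ for $X_*>0$, and $\mathcal P(X_*)\to(1+|\alpha|)^2$ as $X_*\to\infty$.

### B. Collisions at weak current-dependent interaction

**Result 1.** Fix $0<|\alpha|<1$, a positive $\sigma\ne\sigma_c$, and $K\ge5/(1-|\alpha|)$. Take $V=\sigma|\epsilon|$ and $d=K\ln(1/|\epsilon|)$. Let $X(t)$ be the incoming solution of

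$$(1-\alpha^2)\ddot X=-\frac{\epsilon^2}2w'(X),\qquad(1-\alpha^2)\dot X^2+\epsilon^2w(X)=4(1-\alpha^2)V^2,\tag{8}$$

with $X(0)=d-\ell$. Let $t_f$ be the time at which $|X|$ returns to this value. For small $\epsilon$, every $\Theta$ and $0\le t\le t_f$, there are parameters $X_j(t),\vartheta_j(t)$ such that

$$\|\psi-B\|_{L^2}+|X_2-X_1-X|+|\epsilon|^{-1}|\dot X_2-\dot X_1-\dot X|=O(|\epsilon|^{1/3}).\tag{9}$$

Consequently:

1. If $V<\sigma_c|\epsilon|$, the solitons are **totally reflected**. They turn at the unique $X_*>0$ with $w(X_*)=4(1-\alpha^2)\sigma^2$, and each returns to its own side with its own atom number, up to $o(1)$.
2. If $V>\sigma_c|\epsilon|$, they are **totally transmitted**. In this case we set $X_*=0$.
3. The maximum density during the collision is $\mathcal P(X_*)+o(1)$. In the weak-coupling limit it lies below the regular value 4 exactly when the solitons are reflected.

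*Proof.* We work with Eq. (3), for which $\|u-\psi\|_{H^1}=O(\epsilon)$. In estimates $\epsilon$ stands for $|\epsilon|$, and $\lesssim$ allows fixed powers of $\ln(1/\epsilon)$.

Consider the spectral problem

$$\phi_x=\begin{pmatrix}-i\lambda&u\\-(1+2\epsilon\lambda)\bar u&i\lambda\end{pmatrix}\phi.\tag{10}$$

Its Jost solutions satisfy $\phi^-\sim(1,0)e^{-i\lambda x}$ at $-\infty$ and $\phi^+\sim(0,1)e^{i\lambda x}$ at $+\infty$. At a zero $\lambda_j$ of $a(\lambda)=\det(\phi^-,\phi^+)$ we have $\phi^-=b_j\phi^+$. Appendix B establishes four facts.

- **(S1)** At $(u,\epsilon)=(B,0)$, $\lambda_j=i\eta_j/2$ and $b_j=-e^{\eta_jX_j-i\vartheta_j}$. These zeros persist and stay simple in an $L^2\times\mathbb R$ neighborhood whose radius is independent of $X_j,\vartheta_j$. There, the first two derivatives of $\lambda_j$ in $(u,\epsilon)$ are uniformly bounded, and the first derivative of $\ln b_j$ is $O(1+|X_j|)$. The same holds near a single soliton.
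- **(S2)** The vector field $\mathcal K$ preserves $\lambda_j$ and changes $\ln b_j$ at the rate $2i\lambda_j^2$.
- **(S3)** Let $\lambda_j^0,b_j^0$ be the data of $u$ at $\epsilon=0$. If $\delta^2=\|u\|_2^2-4\,{\rm Im}(\lambda_1^0+\lambda_2^0)$ is small, then $u$ is within $O(\delta)$ in $L^2$ of the pure two-soliton potential with these data.
- **(S4)** At $(B,0)$, the vector field $F$ changes $-2\,{\rm Re}\,\lambda_j$ at the rate $-(2\eta_j)^{-1}\partial W/\partial X_j$.

Define $X_j(t),\vartheta_j(t)$ by $b_j=-e^{\eta_jX_j-i\vartheta_j}$, and put $v_j=-2\,{\rm Re}\,\lambda_j$. Since $\|F(u)\|_2$ is bounded, (S1) and (S2) give

$$\dot\lambda_j=\epsilon^2\,d\lambda_j[F]=O(\epsilon^2),\qquad\frac{d}{dt}\ln b_j=2i\lambda_j^2+O\big(\epsilon^2(1+|X_j|)\big).\tag{11}$$

*Step 1: initial data.* The field $u(0)$ is within a distance $\lesssim\epsilon$ of a state $B$ with $X=d-\ell$. By (S1), this fixes $X_j(0)$ and $\lambda_j(0)$ with errors $\lesssim\epsilon$. The velocities require more precision.

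A single chiral soliton of velocity $v$ is an exact traveling wave, so its $\ln|b|$ grows at the rate $2v\,{\rm Im}\,\lambda$. Comparison with Eq. (11) gives $-2\,{\rm Re}\,\lambda=v+O(\epsilon^2)$.

For the pair, truncate both solitons at $x=0$. By the choice of $K$, this costs $O(\epsilon^2)$ in $L^2$. Evaluating the determinant at $x=0$ gives $a=a_1a_2+O(\epsilon^2)$ near $i\eta_j/2$, where $a_j$ belongs to soliton $j$ alone. Indeed, the other term contains $\phi_2^-(0)$, which is an exponentially weighted integral over a soliton at distance $d/2$. Rouché's theorem then gives $v_{1,2}(0)=\pm V+O(\epsilon^2)$.

*Step 2: the field stays close to $B$.* By Eq. (6) and $\sigma\neq\sigma_c$, we have $t_f=O(d/\epsilon)$. Suppose that, up to some time $t\le t_f$, $u$ stays in the neighborhood of (S1) with $|X_j|\le d^3$. Equation (11) yields

$$|\lambda_j-i\eta_j/2|=O(\epsilon d),\qquad |X_j|=O(d^2).$$

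By (S1), the data at $\epsilon=0$ satisfy $|\lambda_j^0-\lambda_j|+|\ln(b_j^0/b_j)|\lesssim\epsilon$. Since $N=4+O(\epsilon^2)$, we obtain $\delta^2\lesssim\epsilon$. Fact (S3) then gives

$$\|u-B(X_j,\vartheta_j)\|_2\lesssim\epsilon^{1/2}.\tag{12}$$

Both assumed bounds are thereby improved, so they hold up to $t_f$.

*Step 3: averaging.* Combining Eqs. (11) and (12) with (S1) and (S4), and omitting logarithms in the errors,

$$\dot v_j=-\frac{\epsilon^2}{2\eta_j}\frac{\partial W}{\partial X_j}+O(\epsilon^{5/2}),\qquad\dot X_j=v_j+O(\epsilon^2),\qquad\dot\vartheta=2\alpha+O(\epsilon).$$

Write $W=\langle W\rangle+\partial_\vartheta G$, where $G(X,\vartheta)$ is periodic in $\vartheta$ and has bounded derivatives. The corrected velocity $\tilde v_j=v_j+\epsilon^2\partial_{X_j}G/(4\alpha\eta_j)$ obeys the same equation as $v_j$, with $W$ replaced by $\langle W\rangle$. By Eq. (6),

$$(1-\alpha^2)\frac d{dt}(\tilde v_2-\tilde v_1)=-\frac{\epsilon^2}2w'(X_2-X_1)+O(\epsilon^{5/2}).$$

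*Step 4: comparison with Eq. (8).* Use the slow time $\tau=\epsilon t$, and let $\tau_0$ be the time of closest approach. Then $|X|\ge c_2|\tau-\tau_0|-c_3$. As long as $Y=X_2-X_1-X$ satisfies $|Y|\le1$, Eq. (6) gives

$$|Y(\tau)|\le e_0+c_4\int_0^\tau(\tau-s)\,e^{-c_5|s-\tau_0|}\,|Y(s)|\,ds,\qquad e_0\lesssim\epsilon^{1/2}.$$

Since $\tau-s\le(1+|\tau-\tau_0|)(1+|s-\tau_0|)$, Gronwall's inequality applies to $|Y|/(1+|\tau-\tau_0|)$ with an integrable kernel. Hence $|Y|\lesssim\epsilon^{1/2}$. The equation for $\tilde v_2-\tilde v_1$ then gives the velocity bound in Eq. (9).

Statements 1 and 2 follow from Eq. (8) and the monotonicity of $w$. For statement 3, interpolation with the $H^1$ bound gives $\|\psi-B\|_\infty=O(\epsilon^{1/6})$. Moreover, $X$ changes only by $O(\epsilon)$ during a full turn of $\vartheta$, so every phase is visited near every accessible separation. ∎

The threshold is thus set by $V/|\epsilon|$, and not by a fixed ratio of velocity to frequency difference. Equation (7) gives $\sigma_c\propto|\alpha|^{1/2}$ for small $\alpha$, and $\sigma_c^2\simeq(1-|\alpha|)/3$ as $|\alpha|\to1$. At fixed $\alpha$, the initial phase can decide the outcome only in a velocity window of width $o(\epsilon)$.

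Figure 6 of Ref. [5] has $\epsilon=\alpha=0.2$ and $V=0.02$. It shows total reflection and a peak density reduced by about 50%. A rough hand quadrature of our formulas, not used in any proof, gives a critical velocity of about $0.05$ and $\mathcal P\approx2.2$. This predicts reflection with a reduction of about 45%.

### C. Collisions at arbitrary interaction strength

Now let $\epsilon$ be any real number, and put $\gamma=(1+\epsilon^2/3)^{-1}$. Consider the system

$$z''=-\gamma q(\cos\Theta+\epsilon\sin\Theta),\qquad n'=q\sin\Theta,\qquad\Theta'=n+\epsilon z',\qquad q=q_0e^{-z},\tag{13}$$

with $z(0)=0$, $z'(0)=-2V_0$, $n(0)=2\alpha_0$, and $\Theta(0)$ equal to the initial relative phase.

**Result 2.**

(a) Take $\alpha=h\alpha_0$, $V=hV_0$ and $8e^{-d}=q_0h^2$. Suppose that the solution of Eq. (13) exists on $[0,T]$. For $0\le t\le T/h$ and small $h$, $\psi$ is a sum of two solitons of the form (2), up to $O(h^{4/3})$ in $H^1$. As $h\to0$, uniformly in $\tau=ht$,

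$$\Big(X_2-X_1-d,\ \frac{v_2-v_1}h,\ \frac{N_1-N_2}{2h},\ \theta_1-\theta_2\Big)\to(z,z',n,\Theta).$$

(b) Let $\epsilon\ne0$. For every small $\delta>0$ there is $\sigma_0>0$ with the following property. Take $V=\sigma|\alpha|$ with $0<\sigma\le\sigma_0$, take $d=\ln[2/(\delta|\alpha|V)]$, and let $|\alpha|$ be small enough, depending on $\sigma$. Then the solitons are reflected **for every initial phase**. Their closest distance is

$$\ln\frac{2\sqrt3\,|\epsilon|}{(3+\epsilon^2)\,|\alpha|V}+O(\delta).\tag{14}$$

They return to the distance $d$ with relative velocity $2V[1+O(\delta)]$, having exchanged only $O(\delta\alpha)$ atoms.

*Proof.* Part (a) is proved in Appendix C. For part (b), take $h=2|\alpha|$ and write $z'=\sigma p$ and $q=\sigma r$. The initial values are $p=-1$, $r=\delta$ and $n=\pm1$.

Put $G=\sin\Theta-\epsilon\cos\Theta$ and $P=p+\gamma rG/n$. Equation (13) becomes exactly

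$$P'=\sigma\gamma r\Big[\frac{(\epsilon G_\Theta-G)\,p}n-\frac{rG\sin\Theta}{n^2}\Big],\qquad r'=-\sigma pr,\qquad n'=\sigma r\sin\Theta,\qquad\Theta'=n+\epsilon\sigma p.$$

This system has one fast phase, with nonzero frequency. On intervals of length $O(1/\sigma)$, the variables $(P,r,n)$ therefore follow the averaged system up to $O(\sigma)$, uniformly in the initial phase [13].

Substitute $p=P-\gamma rG/n$ and use $\langle G^2\rangle=(1+\epsilon^2)/2$, $\langle GG_\Theta\rangle=0$ and $\langle G\sin\Theta\rangle=1/2$. In the time $s=\sigma\tau$, the averaged system has $n=\pm1$ and

$$\frac{dP}{ds}=\frac\gamma2\big[\gamma(1+\epsilon^2)-1\big]r^2=\Gamma^2r^2,\qquad\frac{dr}{ds}=-Pr,\qquad\Gamma=\frac{\sqrt3\,|\epsilon|}{3+\epsilon^2}.$$

Its solution is

$$P=c\tanh c(s-s_0),\qquad r=(c/\Gamma)\,{\rm sech}\,c(s-s_0),\qquad c=1+O(\delta).$$

Choose $\sigma_0$ so that the averaging error is below $\delta^2$ until slightly after $s=2s_0$, and apply part (a). Since $e^{-(X_2-X_1)}=|\alpha|Vr/2$ in this limit, all the claims follow. ∎

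Part (b) establishes the low-velocity reflection reported in Ref. [5] at every coupling, for nearly equal solitons. The repulsion vanishes only at $\epsilon=0$, where Eq. (13) reduces to the equations of Ref. [7].

Results 1 and 2 were derived independently, and they agree where they overlap. For small $\alpha$ and large $X$, Eq. (5) gives $w\simeq\frac{16}3\alpha^2e^{-2X}$. The distance $X_*+\ell$ then reproduces Eq. (14) at small $\epsilon$.

### D. Peak density at strong interaction

**Result 3.** Let $\epsilon\ne0$, $g>0$ and $v_*=(1+g)/\epsilon$. Every $H^1$ solution satisfies, at all times,

$$\rho_{\max}^{3/2}\le\frac3{4\sqrt g}\big(2E-2v_*\Pi+v_*^2N\big).\tag{15}$$

*Proof.* In the frame moving at $v_*$ the interaction is repulsive. The conserved bracket equals $\int(|\psi_x-iv_*\psi|^2+g\rho^2)$, which is at least

$$\int\big[(\partial_x|\psi|)^2+g|\psi|^4\big]\ge2\sqrt g\int|\psi|^2\,\big|\partial_x|\psi|\big|\ge\tfrac43\sqrt g\,\rho_{\max}^{3/2}.\qquad∎$$

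For two distant solitons, the bracket in Eq. (15) is

$$\sum_j\big[N_j(v_*-v_j)^2+\tfrac13N_jk_j^2+\tfrac13gN_j^2k_j\big].$$

Take $\alpha=0$ and $g=1/2$, and put $s=\epsilon V$. Both solitons exist when $|s|<1$. Up to the initial overlap,

$$\rho_{\max}\le2\Big[1+\frac{s^2}2+\frac{27+12s^2}{8\epsilon^2}\Big]^{2/3}.$$

For $|\epsilon|\ge2$ this lies below the regular maximum 4, for all velocities, phases and times. For slow pairs at large $|\epsilon|$, the bound tends to 2.

## IV. Conclusions

Slow chiral solitons repel. At weak coupling, the barrier is the mean-square current between them. It determines the critical velocity $\sigma_c|\epsilon|$ and the peak density exactly in that limit. For nearly equal solitons, the repulsion persists at every coupling. At strong coupling, the reduction of the peak density follows from the conservation laws alone.

Results 1 and 2 cover the approach, collision and separation, but not the limit $t\to\infty$. We have not obtained the threshold when both $\epsilon$ and $\alpha$ are of order one, and we have not treated a trap.

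## Appendix A: The mean-square current

### 1. Averaged sextic energy

For a localized solution of Eq. (1) at $\epsilon=0$, put

$$A_1=\int|\psi_{xx}|^2,\qquad A_2=\int\rho|\psi_x|^2,\qquad A_3=\int\rho_x^2,\qquad A_4=\int\rho^3.$$

Then $\int J^2=A_2-A_3/4$. Using the equation and its consequence $J_t+(|\psi_x|^2-\rho_{xx}/4-\rho^2/2)_x=0$, integration by parts gives

$$\frac d{dt}\int J(x)\int_{-\infty}^x\rho=\tfrac12(A_3-A_4),$$

$$\frac d{dt}\int x\big[{\rm Im}(\bar\psi_x\psi_{xx})-3\rho J\big]=A_1-\tfrac92A_2-\tfrac34A_3+A_4.$$

For the periodic state $B$, both right-hand sides average to zero.

The fifth conserved integral is $I_5=A_1-6A_2-A_3+2A_4$. On $B$ it equals $\frac25(\eta_1^5+\eta_2^5)$, independently of $X$ [14]. Eliminating $\langle A_1\rangle$, $\langle A_2\rangle$ and $\langle A_3\rangle$ gives $I_5=\frac38\langle A_4\rangle-\frac32w$. Hence $\langle W\rangle=I_5/3+w/2$.

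### 2. Decay and monotonicity

By symmetry, take $\alpha>0$. After a shift and rescaling of $x$, the function $(1-\alpha^2)C$ becomes

$$D(s)=\alpha^2\cosh s+\cosh(\alpha s-\xi),\qquad |\xi|=(1-\alpha^2)|X|.$$

Reversing $s$ shows that $w$ is even. The integrand of Eq. (5) and its $\xi$ derivatives are $O(D^{-2})$, and $\min D$ is at least a constant times $e^{(1-\alpha)|X|}$. This proves the decay in Eq. (6).

Now let $\xi>0$. The convex function $D$ takes each value $c>\min D$ at two points $s_\pm=s_0\pm m$. Changing variables in Eq. (5),

$$w=\int_{\min D}^\infty\mu(c)\,\Sigma(c,\xi)\,dc,\qquad\Sigma=\tfrac12[D'(s_+)-D'(s_-)],$$

where $\mu>0$ does not depend on $\xi$. The lower limit increases with $\xi$. By Fatou's lemma, $w'<0$ follows once we show that $\partial_\xi\Sigma<0$.

The set $\{(s,s'):\alpha^2\cosh s+\cosh s'\le c\}$ is strictly convex and centrally symmetric. Its half-chord $m$ is therefore even and strictly concave in $\xi$, so $\partial_\xi m<0$. It remains to show that $\Sigma$ increases with $m$ at fixed $c$.

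Put $e=\xi-\alpha s_0$. The condition $D(s_+)=D(s_-)$ reads

$$\alpha^2\sinh s_0\sinh m=\sinh e\,\sinh\alpha m\equiv y>0.$$

With $L_1=(\alpha^4\sinh^2m+y^2)^{1/2}$ and $L_2=(\sinh^2\alpha m+y^2)^{1/2}$, we have

$$\Sigma=L_1+\alpha L_2,\qquad c=L_1\coth m+L_2\coth\alpha m.$$

Let $f={\rm sech}\,s_0$ and $g={\rm sech}\,e$, both at most 1. The partial derivatives in $(m,y)$ satisfy

$$\Sigma_m=\alpha^2(f\cosh m+g\cosh\alpha m),\qquad\frac{\Sigma_y}y=\frac f{\alpha^2\sinh m}+\frac{\alpha g}{\sinh\alpha m},$$

$$\frac{c_y}y=\frac{f\cosh m}{\alpha^2\sinh^2m}+\frac{g\cosh\alpha m}{\sinh^2\alpha m},\qquad c_m\le\alpha^2f\sinh m+\alpha g\sinh\alpha m.$$

Put $r=\alpha\sinh m/\sinh\alpha m$ and $b=\coth m\coth\alpha m\ge1$. Then

$$\frac{\Sigma_mc_y-\Sigma_yc_m}y\ge\frac{f^2}{\sinh^2m}+\frac{\alpha^2g^2}{\sinh^2\alpha m}+\frac{fg}r\big[\alpha r^2(b-\alpha)+\alpha b-1\big].$$

The bracket is at least $(1-\alpha)(\alpha br^2-1)$. Also,

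$$\alpha br^2\ge\frac{\Lambda(m)}{\Lambda(\alpha m)},\qquad\Lambda(z)=\frac{\sinh^3z}{z^3\cosh z}.$$

The function $\Lambda$ is increasing. Indeed, its logarithmic derivative has the sign of $t(2+\cosh t)-3\sinh t$ with $t=2z$, whose Taylor coefficients are nonnegative. Hence $\alpha br^2\ge1$, and $d\Sigma/dm=(\Sigma_mc_y-\Sigma_yc_m)/c_y>0$.

## Appendix B: Scattering data

We use the standard Darboux transformation at $\epsilon=0$ [14,15]. Let $u_0$ be a Schwartz potential with $a_0(\lambda_1)\ne0$, and put $\eta=2\,{\rm Im}\,\lambda_1$. Let $Q$ be the orthogonal projector onto $\varphi=\phi_0^-(\lambda_1)-b\,\phi_0^+(\lambda_1)$. Then

$$u=u_0+2\eta Q_{12},\qquad\phi^\pm=\Big(1-\frac{\lambda_1-\bar\lambda_1}{\lambda-\bar\lambda_1}Q\Big)\phi_0^\pm,\qquad\|u\|_2^2=\|u_0\|_2^2+2\eta.$$

This adds a simple zero $\lambda_1$ with constant $b$, and leaves the other zeros and their constants unchanged. Every Schwartz potential with such a simple zero arises in this way. Two transformations of $u_0=0$, in either order, give Eq. (4). Their use for $L^2$ stability follows Ref. [15].

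**(S1).** Treat the off-diagonal entries $q,r$ of Eq. (10) as independent, and put $m^\pm=e^{\mp i\lambda x}\phi^\pm$. Then

$$m_1^-=1+\int_{-\infty}^xq\,m_2^-,\qquad m_2^-=\int_{-\infty}^xe^{2i\lambda(x-y)}r\,m_1^-\,dy.$$

This is a Volterra equation for $m_1^-$. Its kernel is dominated by a function with integral at most $\|q\|_2\|r\|_2/(2\,{\rm Im}\,\lambda)$. Thus $m^-$, and likewise $m^+$ and $a$, are analytic and uniformly bounded on bounded subsets of $L^2\times L^2$, for ${\rm Im}\,\lambda$ bounded below.

At $B$ we have $a=\prod_j(\lambda-\lambda_j)/(\lambda-\bar\lambda_j)$, independently of $X_j$ and $\vartheta_j$. Rouché's theorem and Cauchy's estimates give the claims about $\lambda_j$.

For the constants, use $b_j=e^{-2i\lambda_jx_0}m_l^-(x_0)/m_l^+(x_0)$ with $x_0=X_j$ and a suitable component $l$. At $B$, adding soliton $j$ first gives $|m^+(X_j)|=2^{-1/2}$. The second Darboux matrix has singular values $1$ and $|\alpha|$ at $\lambda_j$, so $|m^+(X_j)|$ stays bounded below. This gives the bound for $\ln b_j$.

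**(S2).** Let $U$ be the matrix in Eq. (10), and put $s=1+2\epsilon\lambda$ and

$$M=\begin{pmatrix}-i\lambda^2+\frac i2s\rho&\lambda u+\frac i2u_x-\epsilon\rho u\\-s(\lambda\bar u-\frac i2\bar u_x-\epsilon\rho\bar u)&i\lambda^2-\frac i2s\rho\end{pmatrix}.$$

Substitution shows that $\delta u=\mathcal K(u)$ gives $\delta U=M_x-[U,M]$. By their normalization at infinity, the Jost solutions vary as $\delta\phi^\mp=(M\pm i\lambda^2)\phi^\mp$. Hence $\delta a=0$ and $\delta b_j=2i\lambda_j^2b_j$.

**(S3).** Removing both zeros leaves a potential $u_0$ with $\|u_0\|_2=\delta$. Adding them back gives $u=u_0+\Phi(Q_1,Q_2)$. Here $Q_j$ projects onto $m_0^--z_jm_0^+$, with $z_j=b_j^0e^{2i\lambda_j^0x}$. The function $\Phi$ is smooth on the compact set of pairs of projectors, because $\lambda_1^0\ne\lambda_2^0$.

By the Volterra equations, $m_0^-=(1+O(\delta^2),O(f))$ and $m_0^+=(O(f),1+O(\delta^2))$. Here $f$ is the convolution of $|u_0|$ with a decaying exponential, so $\|f\|_2+\|f\|_\infty=O(\delta)$. Therefore $Q_j$ differs from its value at $u_0=0$ by

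$$O\big(f+\delta^2|z_j|/(1+|z_j|^2)\big),$$

which is $O(\delta)$ in $L^2$. This proves (S3).

At $u_0=0$, the same formula shows that $\Phi$ is Lipschitz in $(\lambda_j,\ln b_j)$ with values in $L^2$, with constant $O(1+|X_1|+|X_2|)$. This was used in Eq. (12).

**(S4).** Let $\chi$ be the eigenfunction at $\lambda_j$, normalized by $\int\chi_1\chi_2=1$. Varying Eq. (10) at $\epsilon=0$ gives

$$\delta\lambda_j=\frac1{2i}\int(\chi_2^2\,\delta u+\chi_1^2\,\delta\bar u).\tag{B1}$$

Now add soliton $j$ last. Then $\chi$ is proportional to $\tilde\chi=(\bar\varphi_2,-\bar\varphi_1)/|\varphi|^2$, and $(1-Q)\phi_0^+=-a_0\tilde\chi$. A change $\delta\ln b_j=\beta$ gives

$$\delta B=2\eta_j\big(\beta b_ja_0\tilde\chi_1^2-\overline{\beta b_ja_0\tilde\chi_2^2}\big).$$

The function $\varphi^\dagger\phi_0^+/|\varphi|^2$ runs from $-1/b_j$ to $0$ and has derivative $2\eta_ja_0\tilde\chi_1\tilde\chi_2$. Hence $2\eta_jb_ja_0\int\tilde\chi_1\tilde\chi_2=1$, and $\delta B=\beta\chi_1^2-\bar\beta\bar\chi_2^2$.

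Inserting $\delta u=F=-i\,\delta W/\delta\bar u$ in Eq. (B1) now shows that the change of $W$ along $\delta B$ is $4\,{\rm Re}(\beta\,d\lambda_j[F])$. Taking $\beta=\eta_j\,\delta X_j$ proves (S4).

## Appendix C: Proof of Result 2(a)

Use the gauge $c=-\epsilon/2$ and remove the phase $e^{it/2}$. With $S=E+N/2$ and $\Omega(f,g)=2\,{\rm Im}\int\bar fg$, the equation is $\Omega(Z,u_t)=-dS(u)Z$ for all test functions $Z$. In this appendix, error terms may contain powers of $\ln(1/h)$.

The soliton $R(p)$ is Eq. (2) multiplied by $\exp[-\frac i4\epsilon N\tanh k(x-X)]$. Its parameters are $p=(N,\Pi,X,\theta)$, where

$$\Pi=Nv-\epsilon N^3(1-\epsilon v)/12.$$

Put $Z_a=\partial R/\partial p^a$. Then $\Omega(Z_\theta,\cdot)=-dN$, $\Omega(Z_X,\cdot)=d\Pi$, and $\Omega(Z_N,Z_\Pi)=0$ by parity. These coordinates are therefore canonical. The free motion is $\dot p=Y=(0,0,v,(k^2+v^2-1)/2)$, so

$$dS(R)g=\Omega(Y^aZ_a,g).\tag{C1}$$

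By the implicit function theorem, write $u=R_1+R_2+f$, with $\Omega(Z_a,f)=0$ for all eight tangent vectors. Initially $\|f\|=O(h^2)$, where the norm is that of $H^1$. Put $\zeta=X_2-X_1$. We assume, and will improve, the bounds

$$\|f\|\le h,\qquad|N_j-2|+|v_j|\le c_*h,\qquad|\zeta-d|\le c_*,$$

with $c_*$ large. Then $Y=O(h)$, and every overlap between the solitons is $O(h^2)$.

*Modulation.* Let $\mathcal H=S(R_1+R_2)$. Differentiating Eq. (C1) and using orthogonality gives $d^2S(R_j)(Z_a,f)=\Omega(Y^b\partial_aZ_b,f)$. Differentiating the orthogonality conditions in time then gives

$$\Omega(Z_a,Z_b)\dot p^b=-\partial_a\mathcal H+\Omega\big((\dot p-Y)^b\partial_bZ_a,f\big)+O(\|f\|^2+h^3).$$

It follows that $\dot p-Y=O(h^2)$. Consequently, $p$ obeys the canonical equations of $\mathcal H$ with error $O(\|f\|^2+h^3)$. Since $\nabla\mathcal H=O(h)$,

$$\dot{\mathcal H}=O(h\|f\|^2+h^4).\tag{C2}$$

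*Energy.* In terms of $\psi$, $S$ is exactly the action of the cubic NLS equation. Its Hessian at ${\rm sech}\,x$ has positive essential spectrum. On $\{dN=0\}$ it is nonnegative and vanishes only on the phase and translation modes [16].

The gauge map is a diffeomorphism of $H^1$ that preserves $N$, and our orthogonality conditions impose $dN=0$ and exclude both modes. The Hessian is therefore coercive at each soliton. The usual partition of unity [17] extends this to the distant pair.

By Eq. (C1), $dS(R_j)f=0$, so $dS(R_1+R_2)f=O(h^2\|f\|)$. Conservation of $S$ then gives

$$\|f\|^2=O\big(h^4+|\mathcal H(t)-\mathcal H(0)|\big).$$

Equation (C2) and Gronwall's inequality yield $\|f\|^2=O(h^3)$ for $t\le T/h$.

*Interaction.* Let $Z$ be $Z_\theta$ or $Z_X$ for soliton 1, and let $S_1$ be the nonquadratic part of $S$. We have $dS(R_1)Z=0$ and $dS(R_2)Z=O(h^3)$. The corresponding derivative of $\mathcal H$ is thus $d^2S_1(R_1)(Z,R_2)+O(h^3)$.

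To the same accuracy we may set $N_j=2$ and $v_j=0$. Then $Z$ lies in the kernel of $d^2S(R_1)$, and this derivative equals ${\rm Re}\int(Z_{xx}-Z)\bar R_2$.

Since $Z_{xx}-Z$ decays as $e^{-3|x-X_1|}$, we may replace $R_2$ by its left tail $\mathcal T=2e^{x-X_2+i(\theta_2+\epsilon/2)}$. Green's identity evaluates the integral as $-2\lim_{x\to\infty}{\rm Re}(Z\bar{\mathcal T})$. Soliton 2 is treated in the same way. The result is

$$\dot N_{1,2}=\pm8e^{-\zeta}\sin\Theta+O(h^3),\qquad\dot\Pi_{1,2}=\pm8e^{-\zeta}\cos\Theta+O(h^3).$$

Here $\Theta=\theta_1-\theta_2-\epsilon$, which is the relative phase in the original gauge up to $o(1)$. Moreover,

$$\dot v_j=\tfrac\gamma2(\dot\Pi_j+\epsilon\dot N_j)+O(h^3),\qquad\dot\zeta=v_2-v_1+O(h^2),$$

$$\dot\Theta=\tfrac12(N_1-N_2)+\epsilon(v_2-v_1)+O(h^2).$$

After rescaling, these are Eq. (13) with errors that tend to zero. Continuous dependence on $[0,T]$ improves the assumed bounds and proves the convergence. Undoing the gauge transformation completes the proof.
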